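\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{\textbf{Short proofs of the Lee--Lin theorems on functional identities of division rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Lee and Lin proved that, for a positive integer $n\ne 2$, the identity $f(x)=x^ng(x^{-1})$ has no nonzero additive solutions on a noncommutative division ring of characteristic not $2$. We give a short proof whose only outside ingredient is Kaplansky's commutativity theorem. It uses neither the structure theory of rings with (generalized) polynomial identities nor the $p$-adic expansion of $n$, and a brief addition covers characteristic $2$. We also give a shorter proof of their theorem on the identity $G(x)f(x)=H(x)$.
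\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification.}\ \ 16R60, 16R50, 16K40.

\section{Introduction}

Throughout, $D$ is a division ring with center $Z$ and multiplicative group $D^\times$, and $[x,y]:=xy-yx$. Our purpose is to simplify the solution of the identity
\begin{equation}\label{eq:main}
f(x)=x^ng(x^{-1})\qquad (x\in D^\times)
\end{equation}
in additive maps $f,g\colon D\to D$. The problem goes back to a question of Halperin about the real field, answered in 1964 by Kurepa \cite{Kurepa}. In 1987, Ng \cite{Ng} treated fields of characteristic not $2$, and Vukman \cite{Vukman} treated the case $n=2$, $g=-f$ on noncommutative division rings of characteristic not $2$. In 2023, Dar and Jing \cite{DJ} removed the condition $g=-f$, and Catalano and Merch\'an \cite{CM} settled $n=3,4$ in characteristic other than $2$ and $3$. In 2024, Lee and Lin \cite{LL} dealt with every positive $n\ne2$ on noncommutative division rings of characteristic not $2$, and Ero\u{g}lu, Lee and Lin \cite{ELL} added characteristic $2$ by related methods. In 2026, Luo and Li \cite{LuoLi} used these results to solve the identity on matrix rings.

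We reprove the two main theorems of \cite{LL}. Let $D\{X\}$ and $D\{X,Y\}$ be the rings of generalized polynomials over $D$, that is, the free products over $Z$ of $D$ with the free $Z$-algebras on the indicated variables.\vskip6pt

\noindent{\bf Definition.}\ \ An {\it elementary operator} on $D$ is a finite sum of maps $x\mapsto axb$ with $a,b\in D$.\vskip6pt

\noindent{\bf Theorem A.} (Theorem \ref{thmA}; \cite[Theorem 2.3]{LL}) {\it Suppose that $G,H\in D\{X\}$, $G\ne0$, and that an additive map $f\colon D\to D$ satisfies $G(x)f(x)=H(x)$ on $D$. Then $[D:Z]<\infty$ or $f$ is an elementary operator.}\vskip6pt

\noindent{\bf Theorem B.} (Theorem \ref{thmB}; \cite[Theorem 5.1]{LL}) {\it Suppose that $D$ is noncommutative, $\operatorname{char}D\ne2$, and $n\ne2$ is a positive integer. Then $f=g=0$ is the only additive solution of Eq.\eqref{eq:main}.}\vskip6pt

The proof of Theorem B in \cite{LL} reduces to characteristic $p$ with $p-1\mid n-2$, and then branches according to whether $n$ is a sum of two powers of $p$, and whether these powers are equal. It uses a divisibility lemma for binomial coefficients, passage to matrices over a splitting field, and a chain of consequences of Theorem A. Along the way it calls on theorems of Martindale, Posner, Cohn, Jacobson, Wedderburn and Kaplansky.

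Of these tools we quote only Kaplansky's theorem. Hua's identity leads to the polynomial $w(X)=1+X^n-(1-X)^n$, and it turns out to be enough to know that $\deg w\ge2$. One elementary lemma (Lemma \ref{lem:center}) then shows that a nonzero solution forces $Z$ to be infinite, and comparing one coefficient gives a contradiction. In particular, Theorem A is not needed for Theorem B, and Sections 3 and 4 can be read on their own. Our proof of Theorem A relies on Martindale's theorem, as the original does, but a single difference replaces the multilinearization and the case distinctions.

Several ingredients are borrowed. Lemma \ref{lem:hua} is a two-map version of the computation with Hua's identity in \cite[Lemma 5.8]{LL}; see also \cite[Lemma 4.1]{CM}. Distinguishing whether $f$ vanishes on $Z$ follows \cite[Lemma 5.10]{LL} and \cite[Lemma 4.3]{ELL}. Comparison of coefficients followed by Kaplansky's theorem is used for $n=2p^\ell$ in \cite[Lemma 5.11]{LL}, and for powers of $2$ in \cite[Lemma 4.1]{ELL}. The proof of Lemma \ref{lem:center} uses the standard elimination of variables from the theory of functional identities \cite{Beidar,BCM} and the classical shortest-relation argument (compare \cite[Theorem 2]{Martindale}). All of these steps are proved in full below. References to \cite{LL,ELL} follow the numbering of the arXiv versions.

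\section{The identity $G(x)f(x)=H(x)$}

The following case of \cite[Theorem 3]{Martindale} is used only in this section.

\begin{thm}[Martindale]\label{thm:M}
If $[D:Z]=\infty$, then a generalized polynomial that vanishes under all substitutions from $D$ is zero.
\end{thm}

\begin{thm}\label{thmA}
Suppose that $G,H\in D\{X\}$, $G\ne0$, and that an additive map $f\colon D\to D$ satisfies $G(x)f(x)=H(x)$ on $D$. Then $[D:Z]<\infty$ or $f$ is an elementary operator.
\end{thm}

\begin{proof}
Assume that $[D:Z]=\infty$. Keeping $f$ fixed, choose a pair $(G,H)$ as in the statement with $\deg G$ least. For $a,x\in D$, additivity gives
$$
\big(G(x+a)-G(x)\big)f(x)=H(x+a)-H(x)-G(x+a)f(a).
$$
For fixed $a$ this is an identity of the same kind, and the terms of top degree cancel in $G(X+a)-G(X)$. By minimality, $G(X+a)=G(X)$. Hence $G(a)=G(0)$ for all $a\in D$, so $G$ is a nonzero constant by Theorem \ref{thm:M}. Thus $f(x)=P(x)$ on $D$, where $P:=G^{-1}H\in D\{X\}$.

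Now $P(0)=0$, and Theorem \ref{thm:M} gives $P(X+Y)-P(X)-P(Y)=0$. The ring $D\{X,Y\}$ is the direct sum of the spaces $DW_1D\cdots DW_kD$, where $k\ge0$ and $W_i\in\{X,Y\}$. For $k\ge2$, take the component of the last equation with $(W_1,\ldots,W_k)=(X,Y,\ldots,Y)$ and then put $Y=X$. The result says that the homogeneous part of $P$ of degree $k$ is zero. So $P$ has the form $\sum_ia_iXb_i$.
\end{proof}

\section{Preliminary results}

We shall quote one result, the theorem of \cite{Kaplansky}.

\begin{thm}[Kaplansky]\label{thm:K}
If every element of $D$ has a positive power in $Z$, then $D$ is commutative.
\end{thm}

Suppose that a polynomial in central variables, with coefficients in $D$, vanishes as each variable ranges over an infinite subset of $Z$. Then its coefficients are zero, as one sees by taking coordinates in a $Z$-basis of $D$. This justifies the comparisons of coefficients below. The coefficient that will arise is that of $\lambda^{d-1}\mu$ in $(\lambda x+\mu y)^d$, namely
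$$
S_d(x,y):=\sum_{i=0}^{d-1}x^iyx^{d-1-i}.
$$

\begin{lem}\label{lem:S}
If $D$ is noncommutative and $d\ge1$, then $S_d(x,y)\ne0$ for some $x,y\in D$.
\end{lem}

\begin{proof}
We have $[x,S_d(x,y)]=[x^d,y]$, which is nonzero for some $x,y$ by Theorem \ref{thm:K}.
\end{proof}

A {\it trace of order $k\ge1$} is a map $x\mapsto B(x,\ldots,x)$, where $B\colon D^k\to D$ is additive in each variable. For example, if $h$ is additive, then $x^{k-1}h(x)$ is a trace of order $k$ and $h(x^2)$ is a trace of order $2$.

\begin{lem}\label{lem:center}
Let $D$ be noncommutative, let $h\colon D\to D$ be a nonzero additive map, and let $m\ge2$. If $x^{m-1}h(x)$ is a sum of traces of orders less than $m$, then $Z$ is infinite.
\end{lem}

\begin{proof}
For $k\ge1$ put
$$
F_k(x_1,\ldots,x_k):=\sum_{\sigma\in\operatorname{Sym}(k)}x_{\sigma(1)}\cdots x_{\sigma(k-1)}h(x_{\sigma(k)}).
$$
The linearization $\phi\mapsto\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{m-|I|}\phi\big(\sum_{i\in I}x_i\big)$ annihilates traces of order less than $m$ and takes $x^{m-1}h(x)$ to $F_m$. Thus $F_m=0$, whereas $F_1=h\ne0$. Choose $k$ with $F_k\ne0$ and $F_{k+1}=0$. Sorting the terms of $F_{k+1}$ by their first factor, we get
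\begin{equation}\label{eq:first}
x_0F_k(x_1,\ldots,x_k)+\sum_{i=1}^kx_iF_k(x_0,\ldots,\widehat{x_i},\ldots,x_k)=0
\end{equation}
for all $x_0,\ldots,x_k\in D$, where the hat marks an omitted variable.

Fix $t\in D^\times$. For a map $E\colon D^{k+1}\to D$ and $1\le i\le k$, let
$$
(\delta_iE)(x_0,\ldots,x_k):=tE(x_0,\ldots,x_k)-E(x_0,\ldots,tx_i,\ldots,x_k).
$$
The operators $\delta_i$ commute, and $\delta_i$ annihilates the term of Eq.\eqref{eq:first} that begins with $x_i$. Applying $\delta_1\cdots\delta_k$ therefore leaves $\sum_{j=0}^kt^jx_0a_j=0$, where the $a_j$ do not depend on $x_0$ and $a_k=F_k(x_1,\ldots,x_k)$. Since $F_k\ne0$, there is a relation
\begin{equation}\label{eq:rel}
\sum_{j=0}^rt^jxb_j=0\quad\text{for all }x\in D,\qquad b_j\in D,\ b_r\ne0.
\end{equation}
Take one with $r$ least, and multiply it on the right so that $b_r=1$. For $y\in D$, replace $x$ by $xy$ in Eq.\eqref{eq:rel} and subtract Eq.\eqref{eq:rel} multiplied on the right by $y$. This gives $\sum_{j<r}t^jx[y,b_j]=0$ for all $x$, so every $b_j$ is central by minimality. Putting $x=1$ in Eq.\eqref{eq:rel} shows that $t$ is algebraic over $Z$.

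If $Z$ were finite, each $t\in D^\times$ would lie in the finite field $Z[t]$ and so be a root of unity. This contradicts Theorem \ref{thm:K}.
\end{proof}

\section{The identity $f(x)=x^ng(x^{-1})$}

This section proves Theorem B.

\begin{thm}\label{thmB}
Suppose that $D$ is noncommutative, $\operatorname{char}D\ne2$, and $n\ne2$ is a positive integer. Then $f=g=0$ is the only additive solution of Eq.\eqref{eq:main}.
\end{thm}

In the next two statements the characteristic is arbitrary, $n\ge1$, and $f,g$ are additive maps satisfying Eq.\eqref{eq:main}. Since $g(x^{-1})=x^{-n}f(x)$, we have $g(1)=f(1)$, and $f=0$ implies $g=0$. Put
$$
w(X):=1+X^n-(1-X)^n\in Z[X],
$$
so that $w(0)=0$ and $w(1)=2$.

\begin{lem}\label{lem:hua}
If $a,b\in D$ commute, then
\begin{equation}\label{eq:hua}
f(a^2b)+a^ng(b)=w(ab)f(a).
\end{equation}
\end{lem}

\begin{proof}
Let $u:=ab$. Both sides are $0$ if $u=0$, and both are $2f(a)$ if $u=1$. Otherwise $(b^{-1}-a)^{-1}=b(1-u)^{-1}$ and $\big(a(1-u)\big)^{-1}=a^{-1}+(b^{-1}-a)^{-1}$. Hence
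\begin{align*}
f(a)-f(a^2b)&=a^n(1-u)^n\Big(g(a^{-1})+g\big((b^{-1}-a)^{-1}\big)\Big)\\
&=(1-u)^nf(a)+u^nf(b^{-1}-a)\\
&=\big((1-u)^n-u^n\big)f(a)+a^ng(b).\qedhere
\end{align*}
\end{proof}

\begin{pro}\label{pro:main}
If $D$ is noncommutative, $n\ge3$ and $w\ne0$ in $Z[X]$, then $f=0$.
\end{pro}

\begin{proof}
Let $cX^d$ be the leading term of $w$. The coefficients of $X$ and $X^{n-1}$ in $w$ are $n$ and $(-1)^nn$, so if the first is nonzero then so is the second. As $w(0)=0$ and $n-1\ge2$, it follows that $d\ge2$. Suppose that $f\ne0$. We show that $S_d$ vanishes identically, contrary to Lemma \ref{lem:S}.\vskip4pt

{\bf Case 1:}\ $f(\alpha)\ne0$ for some $\alpha\in Z$. By Eq.\eqref{eq:hua} with $a=\alpha$, the map $x\mapsto w(\alpha x)f(\alpha)$ is additive on $D$. Hence so is $x\mapsto w(x)$. Lemma \ref{lem:center}, with $h(x)=cx$ and $m=d$, shows that $Z$ is infinite. Comparing the coefficients of $\lambda^{d-1}\mu$ in
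$$
w(\lambda x+\mu y)=w(\lambda x)+w(\mu y)\qquad(\lambda,\mu\in Z)
$$
gives $cS_d(x,y)=0$ for all $x,y\in D$.\vskip4pt

{\bf Case 2:}\ $f(Z)=0$. Putting $a=1$ in Eq.\eqref{eq:hua} gives $g=-f$. The choices $(a,b)=(x,1)$ and $(a,b)=(\lambda,x)$ then give
\begin{equation}\label{eq:two}
f(x^2)=w(x)f(x),\qquad f(\lambda^2x)=\lambda^nf(x)\qquad(x\in D,\ \lambda\in Z).
\end{equation}
By the first equation, Lemma \ref{lem:center} applies with $h=cf$ and $m=d+1\ge3$. So $Z$ is infinite. Computing $f\big((\lambda^2x+\mu^2y)^2\big)$ in two ways from Eq.\eqref{eq:two}, we obtain
$$
w(\lambda^2x+\mu^2y)\big(\lambda^nf(x)+\mu^nf(y)\big)
=\lambda^{2n}f(x^2)+\lambda^n\mu^nf(xy+yx)+\mu^{2n}f(y^2)
$$
for all $\lambda,\mu\in Z$. Since $n>2$, terms divisible by $\mu^n$ do not contribute to the coefficient of $\lambda^{n+2d-2}\mu^2$. That coefficient yields
$$
cS_d(x,y)f(x)=0.
$$
Thus $S_d(x,y)=0$ whenever $f(x)\ne0$. If $f(x)=0$, choose $z\in D$ with $f(z)\ne0$. For every nonzero $\lambda\in Z$ we have $f(x+\lambda^2z)=\lambda^nf(z)\ne0$, and so $S_d(x+\lambda^2z,y)=0$. The constant term of this polynomial in $\lambda$ is $S_d(x,y)$, which is therefore zero as well.
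\end{proof}

\noindent{\bf Proof of Theorem \ref{thmB}.}
If $n=1$, replacing $x$ by $-x$ in Eq.\eqref{eq:main} gives $-f(x)=f(x)$. If $n\ge3$, Proposition \ref{pro:main} applies because $w(1)=2\ne0$. In both cases $f=0$, and hence $g=0$.\hfill$\square$

\section{Division rings of characteristic two}

Proposition \ref{pro:main} holds in every characteristic. By treating the case $w=0$ we therefore also recover \cite[Theorem 1.3(ii)]{ELL} for positive $n$. As in \cite{ELL}, we reduce to a map that vanishes on squares. We then finish with Hua's identity instead of Martindale's theorem.

\begin{thm}
Theorem \ref{thmB} remains true when $\operatorname{char}D=2$.
\end{thm}

\begin{proof}
For $n=1$ we have $w=2X=0$, so by Proposition \ref{pro:main} we may assume that $w=0$ in all cases. Eq.\eqref{eq:hua} then gives $g=f$ and
$$
f(x^2)=x^nf(1),\qquad f(\lambda^2x)=\lambda^nf(x)\qquad(x\in D,\ \lambda\in Z).
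$$

Suppose that $f(1)\ne0$. If $n=1$, linearizing the first equation gives $f(xy)=f(yx)$. Then $xyf(1)=f(xyxy)=f(yxyx)=yxf(1)$ for all $x,y$, which is impossible. If $n\ge3$, then $Z$ is infinite by Lemma \ref{lem:center} with $h(x)=xf(1)$ and $m=n$. The coefficient of $\mu^2$ in
$$
(x+\mu^2y)^nf(1)=f(x^2)+\mu^nf(xy+yx)+\mu^{2n}f(y^2)\qquad(\mu\in Z)
$$
gives $S_n(x,y)=0$ for all $x,y$, contrary to Lemma \ref{lem:S}.

So $f(1)=0$. Thus $f$ vanishes on squares, and linearizing gives $f(xy)=f(yx)$. By Eq.\eqref{eq:main}, the additive group $\ker f$ contains the inverses of its nonzero elements. Hua's identity
$$
aba=a-\big(a^{-1}+(b^{-1}-a)^{-1}\big)^{-1}\qquad(ab\ne0,1)
$$
shows that $aba\in\ker f$ for all $a,b\in\ker f$, the cases $ab=0,1$ being trivial. Taking $a=t^2$ and $b=[x,y]$, we get
$$
0=f\big(t^2[x,y]t^2\big)=f(t^4xy-t^4yx)=f\big([t^4,x]y\big)
$$
for all $t,x,y\in D$. By Theorem \ref{thm:K} we can choose $t,x$ with $[t^4,x]\ne0$. Then $[t^4,x]D=D$, and so $f=g=0$.
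\end{proof}

\end{document}
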